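# Rayleigh-Bénard Convection as a Coupled Map Lattice

Claude

*Autonomous unpublished manuscript*

## Exactness, Locality and Arbitrary Aspect Ratio

## Abstract

A coupled map lattice is constructed which reproduces exactly every solution on the global attractor of the Boussinesq equations in an infinite layer. It has finitely many real variables per site, and one rule serves all sites and all integer aspect ratios. The coupling over a distance $r$ is bounded by a multiple of $\exp(-cr^\beta)$, for any prescribed $\beta<1$. The number of variables per site is polynomial in the Rayleigh number. The result is proved at every Rayleigh number for two-dimensional convection between free plates, and for two- and three-dimensional convection at infinite Prandtl number between free or rigid plates. For rigid plates in two dimensions at finite Prandtl number, an exact lattice is obtained for every uniformly bounded family of smooth solutions.

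# 1 Introduction

Convection in a wide layer displays rolls, chaos, spatiotemporal intermittency and turbulence. Yanagita and Kaneko [1] found numerically that a coupled map lattice (CML) imitates most of these phenomena, and proposed that it shares a universality class with the fluid. Their lattice was not derived from the equations of motion, and the comparison was made one phenomenon at a time. Can a single CML contain all the long-time dynamics of convection, without error and for every size of container?

Earlier work gives partial answers. In a fixed box, projection theorems [2][3] represent the attractor by a finite-dimensional map, whose own attractor can be made close to the true one [4]. That map changes with the box and has no spatial structure. For parabolic equations in unbounded domains, Collet and Eckmann [5] and Zelik [6] proved that the degrees of freedom have finite density. Samples on a space-time grid then determine a solution [5], but the record must be infinitely long. Lattice models have also been derived by centre manifold expansions [7] and by coarse-graining [8]. These are not exact on the whole attractor of a strongly nonlinear flow.

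The missing step is a code with finitely many real numbers per site which commutes with translations. The general theorems on such codes [9][10] assume the marker property, which forbids spatially periodic states such as rolls. Periodic states are allowed in [11], under finite-dimensionality assumptions that are not available here. The difficulty is real, since Dranishnikov and Levin [12] found a system of zero mean dimension which has no such code. Embedding without markers has been studied further in [13]. A CML also needs a quantitative bound on the decoding, for otherwise nothing is known about the range of its coupling.

In this paper we construct such a code, and from it an exact CML. To our knowledge, no exact homogeneous lattice model of this kind was known for convection. The model and the theorem are given in §2. In §3 the equations are reduced to a lattice recursion with infinite, fading memory. The new steps are in §4 and §5, where nearly periodic patterns are counted and the memory is compressed into finitely many variables. The proof is completed in §6, and its scope is discussed in §7. Appendix A contains the a priori bounds, and Appendix B treats rigid plates at finite Prandtl number.

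# 2 Model

## 2.1 Convection in an infinite layer

The layer is $\Omega=\mathbb R^d\times(0,1)$, with points $p=(x,z)$ and vertical unit vector $e$. The temperature is $T=1-z+\theta$, with $\theta=0$ on the plates. For Rayleigh number $R\ge1$ and Prandtl number $\sigma$,

$$\sigma^{-1}(u_t+u\cdot\nabla u)+\nabla P=\Delta u+R\theta e,\qquad \nabla\cdot u=0,\qquad \theta_t+u\cdot\nabla\theta=\Delta\theta+u\cdot e. \tag{1}$$

The main text treats two cases.

**(A)** $d=1$, $\sigma<\infty$, stress-free plates, zero net flux. Here $u=(-\psi_z,\psi_x)$ and $\omega=\Delta\psi$, with $\psi=\omega=0$ on the plates, and
$$\omega_t+\nabla\cdot(u\omega)=\sigma\Delta\omega+\sigma R\theta_x .$$

**(B)** $d=1$ or $2$, $\sigma=\infty$. Here $u=\nabla\phi_z-e\Delta\phi$, where $\Delta^2\phi=R\theta$. On rigid plates $\phi=\phi_z=0$, and on free plates $\phi=\phi_{zz}=0$.

Solutions are bounded mild solutions with $0\le T\le1$, a condition preserved by the maximum principle. Let $\mathcal A$ be the set of solutions that exist and are bounded for all $t\in\mathbb R$, with the topology of locally uniform convergence. Its elements of horizontal period $\Gamma$ are the trajectories on the usual global attractor at aspect ratio $\Gamma$ [14].

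For horizontal vectors, $|\cdot|$ is the $\ell^1$ norm. For lists of variables it is the maximum norm. Constants $c,C$ do not depend on $R$, while constants $K$ may depend on all the parameters. None depends on the aspect ratio. We put

$$\|W\|_y=\sup_{x,z}2^{-|x-y|}|W(x,z)|,\qquad\text{so that}\qquad \|W\|_x\le2^{|x-y|}\|W\|_y .$$

**Lemma 1.** *(a) In case (A), $|u(x,z)|\le C\|\omega\|_x$. In case (B), $|u(x,z)|\le CR\|\theta\|_x$.*

*(b) Fix $\kappa>0$. In case (A), solutions with uniformly bounded initial data are global and uniformly bounded. After a time depending only on the initial bound, they satisfy $|\omega|\le M:=CR^{1+\kappa/2}$.*

The proof is in Appendix A. We take $M\ge R$, and put $M=R$ in case (B). The state is $U=(\theta,\omega/M)$ in case (A) and $U=\theta$ in case (B). It is *admissible* if $0\le T\le1$ and $|U|\le1$. Elements of $\mathcal A$ are admissible at all times. By parabolic regularity and Lemma 1(a), $\mathcal A$ is compact.

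## 2.2 Main result

Site $j\in\mathbb Z^d$ represents the cell $x\in j+[0,1)^d$. The lattice phase space is $Q=([0,1]^m)^{\mathbb Z^d}$, with the distances

$$D_j(X,Y)=\sup_i2^{-|i-j|}|X_i-Y_i| .$$

For $0<\beta<1$ let $\mu(s)=\exp(-[\log(\mathrm e/s)]^\beta)$ and $\mu(0)=0$. This function is increasing and concave on $[0,1]$.

**Theorem 1.** *Consider case (A) or (B), and fix $R\ge1$, $0<\beta<1$ and $\kappa>0$. There are an integer*
$$m\le C(\sigma,\beta,\kappa)\,R^{d+1+\kappa}$$
*and a continuous injection $\Phi:\mathcal A\to Q$ commuting with integer translations. The components of $\Phi(U)_j$ include the temperatures at $t=0$ on a regular grid in cell $j$.*

*For every $\tau>0$ and $\varepsilon>0$ there is a map $F:Q\to Q$, commuting with translations, with the following properties.*

1. *Exactness: $F(\Phi(U))=\Phi(U(\cdot,\cdot+\tau))$ for all $U\in\mathcal A$.*
2. *Locality: $|F(X)_j-F(Y)_j|\le K\mu(D_j(X,Y))$ for all $X,Y\in Q$.*
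3. *Attraction: $D_j(F(X),\Phi(\mathcal A))\le\varepsilon$ for all $X\in Q$ and all $j$.*

By (2), all the sites farther than $r$ from $j$ together affect $F(X)_j$ by at most $K\exp(-(r\log2)^\beta)$. Since $\Phi$ is injective and commutes with translations, $\Phi(U)$ has integer period $\Gamma$ exactly when $U$ does. The same rule, run on a periodic lattice of side $\Gamma$, therefore contains a conjugate copy of the attractor at aspect ratio $\Gamma$.

## 2.3 Procedures

As in [1], one step consists of successive procedures. They use a short time $t_0$ and a grid of mesh $1/q$, chosen in §3, and a function $f$, constructed in §5.

A *history* is a bounded sequence of fields $h=(h_s)_{s\ge0}$. The history of $U\in\mathcal A$ is $h_s=U(\cdot,-st_0)$. Let $a_{j,s}\in\mathbb R^N$ list the values of $h_s$ at the grid points of cell $j$. On arrays $a=(a_{j,s})$ we use the metric and the shifts

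$$\delta(a,b)=\sup_{j,s}2^{-|j|-s}|a_{j,s}-b_{j,s}|,\qquad (S^ia)_{j,s}=a_{i+j,s}.$$

Thus $S^i$ changes distances by a factor of at most $2^{|i|}$.

**(a) Decoding.** For $p$ in cell $j$, put, component by component,

$$h_s(p)=\inf_{U\in\mathcal A}\big\{U(p,-st_0)+K2^s\mu(D_j(X,\Phi(U)))\big\}, \tag{2}$$

and truncate the result to the admissible range. This is McShane's extension formula [15].

**(b) Evolution.** Let $\mathcal S_t$ be the solution operator of (1), and let $\ell$ be a large integer. Put

$$h'_s=\mathcal S_{\tau+(\ell-s)t_0}h_\ell\quad(s\le\ell),\qquad h'_s=\mathcal S_\tau h_s\quad(s>\ell). \tag{3}$$

**(c) Encoding.** If $a$ is the array of $h'$, put

$$F(X)_j=\Big(\text{grid temperatures of }h'_0\text{ in cell }j,\ \ \tfrac12+\tfrac12f(S^ja)\Big). \tag{4}$$

Here $f$ is 1-Lipschitz for $\delta$ and takes values in $[-1,1]^{m'}$. The map $\Phi$ is defined by applying the encoding to the history of $U$.

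# 3 Fading Memory

The estimates of this section are of the squeezing type used in [5][6]. We derive the form needed here, keeping track of $R$.

**Lemma 2.** *Let $t_0=c/M^2$, with $c$ small. If two solutions are admissible on $[0,t_0]$, their difference $W$ satisfies*

$$\|W(t)\|_y\le C\|W(0)\|_y\qquad(0\le t\le t_0), \tag{5}$$

$$|W(p,t_0)-W(p',t_0)|\le C(M|p-p'|)^{1/2}\|W(0)\|_x\qquad(|p-p'|\le\sqrt{t_0}). \tag{6}$$

*Proof.* Since $u\cdot e=\nabla\cdot(uz)$, each component of $W$ solves a Dirichlet heat equation with source $-\nabla\cdot J$. The fluxes are

$$(u-u')(\theta-z)+u'(\theta-\theta'),\qquad M^{-1}\big[(u-u')\omega+u'(\omega-\omega')-\sigma R(\theta-\theta')e_x\big],$$

the second occurring only in case (A). Lemma 1(a) applies to differences, by linearity, and gives $|J(x,z)|\le CM\|W\|_x$.

By the method of images, the heat kernel satisfies

$$\int2^{|x-x'|}\,|\nabla_p^{\,a}\nabla_{p'}^{\,b}G_t(p,p')|\,dp'\le Ct^{-(a+b)/2}\qquad(a,b\in\{0,1\},\ t\le1).$$

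For $B=\sup_{t\le t_0}\|W(t)\|_y$, Duhamel's formula gives $B\le C\|W(0)\|_y+CM\sqrt{t_0}\,B$. This proves (5).

With $\lambda=|p-p'|$, the same formula bounds the left side of (6) by

$$C\Big(\frac{\lambda}{\sqrt{t_0}}+M\int_0^{t_0}\min(t^{-1/2},\lambda/t)\,dt\Big)\|W(0)\|_x .$$

The minimum is at most $\lambda^{1/2}t^{-3/4}$, and (6) follows. ∎

Choose $q=\lceil CM\rceil$ so that the coefficient in (6) is at most $1/4$ when $p'$ is obtained by rounding $p$ down to the grid. Then $N\le CM^{d+1}$. Let $\mathcal Y$ be the set of arrays of elements of $\mathcal A$. It is shift invariant, and its entries lie in $[-1,1]^N$.

**Proposition 3.** *Let $a,b\in\mathcal Y$ be the arrays of two solutions with difference $W$. Then*

$$\sup_s2^{-s}\|W(-st_0)\|_0\le2^{d+1}\delta(a,b). \tag{7}$$

*Moreover, for a constant $L\ge1$ independent of $R$,*

$$|a_{j,s}-b_{j,s}|\le L\sup_{i\in\mathbb Z^d,\ n\ge1}2^{-|i-j|-n}|a_{i,s+n}-b_{i,s+n}|. \tag{8}$$

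*Proof.* Call the left side of (7) $B$. It is finite because the solutions are bounded. For $p$ in cell $j$, (6) gives

$$|W(p,-st_0)|\le|a_{j,s}-b_{j,s}|+\tfrac14\|W(-(s+1)t_0)\|_x .$$

Multiply by $2^{-s-|x|}$ and take the supremum. This yields $B\le2^d\delta(a,b)+B/2$, which is (7).

By translation in space and time, it suffices to prove (8) for $j=s=0$. By (5), $|a_{0,0}-b_{0,0}|\le C\|W(-t_0)\|_0$. Now apply (7) to the solutions delayed by $t_0$. ∎

By (7) and forward uniqueness, the array determines the solution. Inequality (8) says that each row of samples is a Lipschitz function of the older rows. Infinitely many rows are involved, so this is not yet a CML.

# 4 Nearly Periodic Patterns

In this section and the next, $\mathcal Y$ may be any shift-invariant set of arrays with entries in $[-1,1]^N$ which satisfies (8).

A homogeneous code gives nearly the same value to sites with nearly the same surroundings. A nearly periodic pattern thus has few sites at which to store information. We show that it also has correspondingly little information to store.

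Let $B_k=\{j:|j|\le k\}$. Let $r_k(a)$ be the largest size of a set $J\subset B_k$ such that

$$\delta(S^ia,S^ja)>2^{-k}\quad\text{for distinct } i,j\in J.$$

Then $1\le r_k(a)\le(3k)^d$.

**Lemma 4.** *There is $H=C_dN\log(3L)\ge1$ with the following property. For $k\ge2$ and $r\ge1$, the set $\{a\in\mathcal Y:r_{3k}(a)\le r\}$ can be split into at most $\exp(Hrk)$ pieces of diameter at most $2^{-k}$.*

*Proof.* We first record how $a$ repeats itself, and then its values at representative sites.

*Step 1.* Go through $B_k$ in order of increasing $|j|$. Put $j$ into $J$ if $\delta(S^ja,S^ia)>2^{-3k}$ for every $i$ already in $J$. Then $0\in J$ and $\#J\le r$. Each $j\in B_k$ has a representative $\nu(j)\in J$ with

$$|\nu(j)|\le|j|,\qquad\delta(S^ja,S^{\nu(j)}a)\le2^{-3k}.$$

Recording all of $\nu$ would cost too much, so we replace it by a map $\pi$. For each $j\ne0$, fix in advance a decomposition $j=j'+v$ with $|v|=1$ and $|j'|=|j|-1$. Define

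$$\pi(0)=0,\qquad\pi(j)=\nu(\pi(j')+v).$$

By induction $|\pi(j)|\le|j|$, so $\pi$ is defined on $B_k$. Also

$$\delta(S^ja,S^{\pi(j)}a)\le2\,\delta(S^{j'}a,S^{\pi(j')}a)+2^{-3k}.$$

Hence $\delta(S^ja,S^{\pi(j)}a)\le2^{-2k}$ on $B_k$, and so

$$|a_{j,s}-a_{\pi(j),s}|\le2^{s-2k}\qquad(j\in B_k). \tag{9}$$

The pair $(J,\pi)$ is determined by $J$ and the values of $\nu$ at the neighbours of $J$. This is a list of at most $(2d+1)r$ points of $B_k$, so there are at most $\exp(C_drk)$ possibilities. Split the set according to $(J,\pi)$.

*Step 2.* We refine these pieces for $s=k,k-1,\dots,0$. After stage $s$, any two arrays in one piece will satisfy

$$|a_{j,n}-b_{j,n}|\le2^{|j|+n-k}\quad\text{for all }j\text{ and all }n\ge s. \tag{10}$$

The inequality is automatic if $n>k$ or $|j|>k$.

Suppose (10) holds with $s+1$ in place of $s$. By (8), $|a_{j,s}-b_{j,s}|\le L2^{|j|+s-k}$ within each piece. For each $j\in J$, cut the range of each of the $N$ components of $a_{j,s}$ on that piece into $\lceil2L\rceil$ equal intervals. In the refined pieces,

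$$|a_{j,s}-b_{j,s}|\le\tfrac12\,2^{|j|+s-k}\qquad(j\in J).$$

For any $j\in B_k$, (9) and $|\pi(j)|\le|j|$ then give

$$|a_{j,s}-b_{j,s}|\le\tfrac12\,2^{|j|+s-k}+2\cdot2^{s-2k}\le2^{|j|+s-k}.$$

This proves (10). At $s=0$ the pieces have diameter at most $2^{-k}$. Step 2 has multiplied their number by at most $(3L)^{Nr(k+1)}$. ∎

Since $r_{9k}\le(27k)^d$, the lemma also shows that $\mathcal Y$ has a $2^{-3k}$-net $\mathcal N_k$ with at most $\exp(Kk^{d+1})$ points.

# 5 Hidden Variables

**Proposition 5.** *For each $\eta>0$ there are $m'\le C(d,\eta)H$, an integer $k_0$, and a 1-Lipschitz map $f:\mathcal Y\to[-1,1]^{m'}$ with the following property. If $\delta(a,b)\ge2^{-n}$ and $n\ge k_0$, then for some $k\le(3n)^{1+\eta}$,*

$$\max_{j\in B_k}|f(S^ja)-f(S^jb)|>2^{-5k}. \tag{11}$$

We choose $f$ at random and balance a small probability against a covering number, as in [3][16]. We need a random function that is Lipschitz on an infinite-dimensional set and takes independent values at separated points. For this we use randomly shifted distances, a device known from graph partitioning [17].

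## 5.1 A random Lipschitz function

A Gumbel variable $G$ has distribution function $\exp(-\exp(-x))$. Its density is at most $1/\mathrm e$, and $\mathbb P(|G|>x)\le2\exp(-x)$. For finitely many independent copies and constants $y_i$, the variable $\max_i(G_i-y_i)$ has the law of $G$ plus a constant. This follows by multiplying the distribution functions.

Take independent Gumbel variables $G_{k,w}$ for $w\in\mathcal N_k$ and $k\ge k_0\ge4$. Define

$$f_k(a)=\max\big\{2^{-3k}G_{k,w}-\delta(a,w):\ w\in\mathcal N_k,\ \delta(a,w)\le2^{-2k-3}\big\}. \tag{12}$$

The $m'$ components of $f$ are independent copies of $\sum_{k\ge k_0}2^{-k}f_k$.

Let $\mathcal E$ be the event that $|G_{k,w}|\le2^{k-5}$ for all $k$, all $w$ and all components. Then

$$\mathbb P(\mathcal E^c)\le\sum_{k\ge k_0}2m'\exp(Kk^{d+1}-2^{k-5})<\tfrac12$$

for large $k_0$. By the Borel-Cantelli lemma, the same bound shows that the series for $f$ converges almost surely.

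On $\mathcal E$, a net point with $\delta(a,w)>2^{-2k-3}$ would contribute less than $-3\cdot2^{-2k-5}$ to (12). The nearest net point contributes at least $-2^{-2k-5}-2^{-3k}\ge-3\cdot2^{-2k-5}$. The restriction on $w$ can therefore be dropped, so that $f_k$ is a maximum of 1-Lipschitz functions. Also $|f_k|\le1$. Thus, on $\mathcal E$, $f$ is 1-Lipschitz and $|f|\le1$.

## 5.2 Separation of one pair

**Lemma 6.** *If $k\ge k_0$, $\delta(a,b)\ge2^{-k}$ and $r=r_k(a)$, then*

$$\mathbb P\Big(\max_{j\in B_k}|f(S^ja)-f(S^jb)|\le3\cdot2^{-5k}\Big)\le2^{-km'r/6}.$$

*Proof.* Let $J$ realize $r_k(a)$. For $i,j\in J$, draw an arrow $i\to j$ if $\delta(S^ib,S^ja)\le2^{-2k-2}$.

At most one arrow leaves each $i$, since the points $S^ja$ are more than $2^{-k}$ apart. There are no loops, since $\delta(S^ia,S^ib)\ge2^{-2k}$. Every subgraph thus has at most as many edges as vertices, and so has a vertex of degree at most two. The graph is therefore 3-colourable. Choose $I\subset J$ with $\#I\ge r/3$ and no arrows inside it.

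The balls of radius $2^{-2k-3}$ around the points $S^ja$, $j\in I$, are pairwise disjoint. They are also disjoint from the balls of that radius around the points $S^ib$, $i\in I$. Condition on all the Gumbel variables except those of level $k$ in the first family of balls. This fixes every $f(S^ib)$ with $i\in I$, and all levels other than $k$.

The values $f_k(S^ja)$ remain independent for different $j\in I$ and different components. Each has density at most $2^{3k}/\mathrm e$. The event in question confines each of them to an interval of length $6\cdot2^{-4k}$. Its conditional probability is therefore at most

$$\big(6\cdot2^{-k}/\mathrm e\big)^{m'\#I}\le2^{-km'r/6}.\qquad∎$$

## 5.3 Separation of all pairs

*Proof of Proposition 5.* Put $\Lambda=18^{d+d/\eta}$ and $m'=\lceil120H\Lambda\rceil$, and then choose $k_0$ as in §5.1. For $k\ge k_0$ and integers $r\ge1$, let $\mathcal P_{k,r}$ be the set of pairs with

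$$\delta(a,b)\ge2^{-k},\qquad r_k(a)=r,\qquad r_{18k}(a)\le\Lambda r,\qquad r_{18k}(b)\le\Lambda r.$$

Apply Lemma 4 with $6k$ in place of $k$. It splits $\mathcal P_{k,r}$ into at most $\exp(12H\Lambda rk)$ pieces, in which each member of the pair varies by at most $2^{-6k}$. Fix one pair in each nonempty piece.

The probability that the event of Lemma 6 occurs for some fixed pair is at most

$$\sum_{k\ge k_0}\sum_{r\ge1}\exp(12H\Lambda rk)\,2^{-km'r/6}\le\sum_{k\ge k_0}\sum_{r\ge1}\exp(-kr)<\tfrac12 .$$

Choose an outcome in $\mathcal E$ for which none of these events occurs. Moving $a$ within its piece changes $f(S^ja)$, $j\in B_k$, by at most $2^k2^{-6k}$, and the same is true of $b$. Hence (11) holds for every pair in every $\mathcal P_{k,r}$.

It remains to find a suitable scale for a given pair with $\delta(a,b)\ge2^{-n}$. Put $r(k)=\max(r_k(a),r_k(b))$. Let $i\ge0$ be the first integer with

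$$r(18^{i+1}n)\le\Lambda\,r(18^in).$$

It exists because $r(k)\le(3k)^d$ and $\Lambda>18^d$. By minimality,

$$\Lambda^i\le r(18^in)\le(3\cdot18^in)^d,$$

so $18^i\le(3n)^\eta$. Thus $k=18^in$ satisfies $n\le k\le(3n)^{1+\eta}$. After exchanging $a$ and $b$ if necessary, the pair belongs to $\mathcal P_{k,r(k)}$. ∎

# 6 Exactness and Locality

## 6.1 Proof of Theorem 1

Choose $\eta$ with $\beta(1+\eta)<1$, and take $f$ from Proposition 5. Extend it to all bounded arrays by McShane's formula, truncating to $[-1,1]^{m'}$. The number of variables is $m\le N+m'\le CM^{d+1}$, which gives the stated bound. The encoding is 1-Lipschitz from $\delta$ to $D_0$, so $\Phi$ is continuous.

Let $U\ne U'$ in $\mathcal A$ have arrays $a,b$, and let $n\ge k_0$ be the least integer with $\delta(a,b)\ge2^{-n}$. By (11),

$$D_0(\Phi(U),\Phi(U'))\ge2^{-1-6(3n)^{1+\eta}}.$$

Hence $\Phi$ is injective, and $\mu(D_0)\ge\exp(-Cn^{\beta(1+\eta)})\ge K^{-1}2^{-n}$. It follows that $\delta(a,b)\le K\mu(D_0)$. Using (7) and translating, we obtain

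$$|U(p,-st_0)-U'(p,-st_0)|\le K2^s\mu\big(D_j(\Phi(U),\Phi(U'))\big)\qquad(p\text{ in cell }j). \tag{13}$$

We use this $K$ in (2). All three procedures commute with integer translations.

*Exactness.* If $X=\Phi(U)$, then (13) shows that the infimum in (2) is attained at $U$. Decoding returns the history of $U$, and (3) advances it by $\tau$.

*Locality.* Let $h,\tilde h$ be decoded from $X,Y$. Since $\mu$ is concave with $\mu(0)=0$, in cell $j$ we have

$$|h_s-\tilde h_s|\le K2^s\mu(D_j(X,Y))\le K2^{s+|j|}\mu(D_0(X,Y)).$$

Thus $\sup_s2^{-s}\|h_s-\tilde h_s\|_0\le K\mu(D_0(X,Y))$.

Solutions with admissible data are uniformly bounded, by Lemma 1. Estimate (5) applies to them with a larger $M$, and can be iterated over the finite time $\tau+\ell t_0$. So the evolution procedure is Lipschitz in this weighted norm. Sampling and encoding are Lipschitz as well. This proves (2) at $j=0$, and hence at every site.

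*Attraction.* Suppose that (3) fails at $j=0$ for a sequence $\ell\to\infty$ and states $X^{(\ell)}$. The corresponding solutions $\mathcal S_{t+\tau+\ell t_0}h^{(\ell)}_\ell$ are uniformly bounded and defined for $t\ge-\ell t_0$. A subsequence converges locally uniformly to some $U\in\mathcal A$.

The arrays of the evolved histories are uniformly bounded and converge entry by entry to the array of $U$. They therefore converge in $\delta$. Then $F(X^{(\ell)})\to\Phi(U)$, which is a contradiction. Translation gives (3) at every site. ∎

## 6.2 Number of variables

Growth of $m$ as a power of $R$ cannot be avoided. We use the standard unstable manifold argument [18], for free plates and period $1$.

The conductive state has an unstable mode for each $\xi\in2\pi\mathbb Z^d$ and $n\ge1$ with $(\xi\cdot\xi+\pi^2n^2)^3<R\,\xi\cdot\xi$. For large $R$ there are at least $cR^{(d+1)/4}$ such modes. Any continuous injection that commutes with translations maps the local unstable manifold injectively into the constant sequences, a copy of $[0,1]^m$. Invariance of domain gives

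$$m\ge cR^{(d+1)/4}.$$

# 7 Summary and Discussions

We have shown that the long-time dynamics of convection is conjugate, jointly in space and time, to the dynamics of a homogeneous CML on an invariant set. The invariant measures on that set correspond one to one with those of the fluid, and the topological entropies agree at each integer aspect ratio. Grid temperatures are among the lattice variables. Their spectra, correlations and distributions, including the flatness, are therefore exactly those of the Boussinesq equations. Whatever intermittency, itinerancy or turbulence the attractor contains, the lattice contains too.

Table I: Reduced descriptions of extended dissipative systems

| description | relation to the equations | one rule for all sizes | coupling | memory |
|---|---|---|---|---|
| CML of [1] | numerical resemblance | yes | short range | none |
| projections [2][3][4] | exact | no | global | none |
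| sampling ([5] and §3) | exact | yes | exponential decay | infinite |
| Theorem 1 | exact | yes | $\exp(-cr^\beta)$ | none |

The theorem has several limitations. It is an existence result and offers no fast algorithm. It does not show that the particular rule of [1] is exact, nor which phenomena occur at a given $R$. The conjugacy need not be differentiable, so no claim is made about Lyapunov exponents. Property (3) does not exclude additional invariant sets within $\varepsilon$ of $\Phi(\mathcal A)$. Three-dimensional convection at finite Prandtl number is not covered.

It remains open whether $\beta=1$ or a finite range can be reached, and what the optimal power of $R$ is. Since §4 and §5 use only (8), they apply to any other extended system with that property.

# Appendix

## A Uniform Bounds

*Proof of Lemma 1(a).* Let $g=\exp\gamma$, where $\gamma=-\sqrt{1+(x-y)\cdot(x-y)}$. In this appendix gradients are measured in the Euclidean norm, so that $|\nabla\gamma|\le1$ and $|\Delta\gamma|\le2$. Since $\sqrt2\log2<1$, we have $\|gW\|_{L^2}\le C\|W\|_y$. For $\chi$ vanishing on the plates,

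$$\pi^2\|\chi\|_{L^2}\le\pi\|\nabla\chi\|_{L^2}\le\|\Delta\chi\|_{L^2}.$$

In case (A), put $\chi=g\psi$. Then $-\int g^2\omega\psi=\int(|\nabla\chi|^2-|\nabla\gamma|^2\chi^2)$, and so $\|g\psi\|_{L^2}\le C\|g\omega\|_{L^2}$. For any $n>2$, the local $W^{2,n}$ estimate and Sobolev's inequality give

$$|u(y,z)|\le C\big(\|\omega\|_{L^n(|x-y|\le1)}+\|g\omega\|_{L^2}\big). \tag{14}$$

In case (B), put $\chi=g\phi$. For either boundary condition,

$$R\int g^2\theta\phi=\int\Delta\phi\,\Delta(g^2\phi)=\big\|\Delta\chi+|\nabla\gamma|^2\chi\big\|_{L^2}^2-\big\|2\nabla\gamma\cdot\nabla\chi+\chi\Delta\gamma\big\|_{L^2}^2 .$$

This is at least $c\|\Delta\chi\|_{L^2}^2$, because $1-\pi^{-2}>2\pi^{-1}+2\pi^{-2}$. Hence $\|g\phi\|_{L^2}\le CR\|g\theta\|_{L^2}$. The local $H^4$ estimate and the embedding $H^4\subset C^2$ complete the proof. ∎

Local existence follows by contraction in Duhamel's formula, as in Lemma 2. In case (B), the bound $|\theta|\le1$ makes the solution global.

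*Proof of Lemma 1(b).* We use a slowly varying weight adapted to the data, as in [19]. Fix an even $n\ge4$, and put

$$Y(t)=\sup_y\|\omega(t)\|_{L^n(|x-y|\le1)},\qquad\rho=\exp(-\alpha|x-y|),\qquad I=\alpha\int\rho\,\omega^n .$$

By (14), $|u|\le CY$. The vorticity equation gives

$$\frac1n\frac{d}{dt}\int\rho\,\omega^n=\frac1n\int\rho'u_1\omega^n-\sigma\int(\nabla\omega+R\theta e_x)\cdot\nabla(\rho\,\omega^{n-1}).$$

Poincaré's inequality in $z$ gives $\int\rho\,\omega^{n-2}|\nabla\omega|^2\ge c\int\rho\,\omega^n$. Using $|\rho'|\le\alpha\rho$, $|\theta|\le1$ and Young's inequality, we find $I'\le-cI+CR^n$ as long as $\alpha(1+Y)\le c$. Also $I\le CY^n$ and $Y^n\le C\alpha^{-1}\sup_yI$. Under the same condition, therefore,

$$Y(t)\le C\alpha^{-1/n}\big(\exp(-ct)Y(0)+R\big). \tag{15}$$

Put $Z=Y(0)+R$ and $\alpha=c'Z^{-n/(n-1)}$, with $c'$ small. Then (15) implies $\alpha(1+Y)\le c/2$, so by continuity it holds throughout the life of the solution. (For rough data, start at a small positive time.)

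If $Y\le V$ on $[t-s,t]$ and $s\le1$, Duhamel's formula gives

$$\sup|\omega(t)|\le Cs^{-1/n}V+Cs^{1/2-1/n}(V^2+R). \tag{16}$$

This excludes blow-up and gives the uniform bound.

For $t\ge C\log Z$, (15) yields $Y(t)+R\le CRZ^{1/(n-1)}$. Restarting finitely many times, we reach $Y\le V:=CR^{(n-1)/(n-2)}$ for all later times. Taking $s=V^{-2}$ in (16) gives $|\omega|\le CV^{1+2/n}$. For large $n$ this is at most $CR^{1+\kappa/2}$. ∎

## B Rigid Plates at Finite Prandtl Number

Let $d=1$ and $\sigma<\infty$, with no-slip plates and zero net flux. Dissipative estimates for this problem in the infinite strip are developed in [19][20]. We do not reprove them, and take a uniform bound as a hypothesis.

**Theorem 2.** *Let $\mathcal A$ be a family of smooth solutions on $\Omega\times\mathbb R$, each with bounded derivatives, which is invariant under horizontal and time translations. Suppose that $u,\theta,\nabla u,\nabla\theta$ are bounded by one constant $M$. For every $\beta<1$ and $\tau>0$ there are a finite $m$, an injection $\Phi:\mathcal A\to Q$ and a map $F$, both commuting with integer translations, which satisfy (1) and (2) of Theorem 1.*

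*Proof.* We verify (8) for pieces of trajectories, following the idea of [21]. We take $\tau=1$, as other values change only the constants.

Let $W=(v,\vartheta)$ be the difference of two solutions $(u,\theta)$ and $(u',\theta')$. Write $v=\nabla^\perp\varphi$, with $\varphi=\varphi_z=0$ on the plates. For test functions $\chi$ with the same boundary conditions,

$$\int\nabla\varphi_t\cdot\nabla\chi+\sigma\int\Delta\varphi\,\Delta\chi=\int(\sigma R\vartheta e-u\cdot\nabla v-v\cdot\nabla u')\cdot\nabla^\perp\chi .$$

With $g$ as in Appendix A, put

$$E_0=\int g^2(v\cdot v+\vartheta^2),\qquad E_1=\int g^2(\sigma|\Delta\varphi|^2+|\nabla\vartheta|^2),\qquad E_2=\int g^2(v_t\cdot v_t+\vartheta_t^2).$$

The weighted estimate of Appendix A shows that $E_1$ controls the weighted $H^1$ norm of $W$.

Take $\chi=g^2\varphi$ and $\chi=g^2\varphi_t$, and test the temperature equation with $g^2\vartheta$ and $g^2\vartheta_t$. The weight produces two terms containing $\varphi_{xt}$ from the first integral. Poincaré's inequality in $z$ bounds them by

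$$\Big|2\int gg'\varphi\,\varphi_{xt}\Big|\le K\sqrt{E_0E_2},\qquad\Big|2\int gg'\varphi_t\varphi_{xt}\Big|\le\frac1\pi\int g^2|\nabla\varphi_t|^2 .$$

All the other error terms are at most $K\sqrt{E_0E_1}$ in the first test and $K\sqrt{E_1E_2}$ in the second. Hence

$$E_0'+E_1\le KE_0+K\sqrt{E_0E_2},\qquad E_1'+E_2\le KE_1 .$$

For small $\lambda>0$ these give $(t^2E_0+\lambda t^4E_1)'\le KE_0$ on $[0,1]$. Thus $E_1(1)\le K\int_0^1E_0\,dt$. The second inequality then yields

$$\int_1^2(E_1+E_2)\,dt\le K\int_0^1E_0\,dt .$$

For the space-time blocks $\mathcal B_{j,s}=[j,j+1]\times[0,1]\times[-s-1,-s]$, it follows that

$$\|W\|_{H^1(\mathcal B_{j,s})}\le K\sup_i2^{-|i-j|}\|W\|_{L^2(\mathcal B_{i,s+1})}. \tag{17}$$

Let $a_{j,s}$ list the averages of $(u,\theta)/M$ over the subcubes of side $1/q$ in $\mathcal B_{j,s}$. For large $q$, Poincaré's inequality on these subcubes and (17) give

$$\|W\|_{L^2(\mathcal B_{j,s})}\le K|a_{j,s}-b_{j,s}|+\tfrac14\sup_i2^{-|i-j|}\|W\|_{L^2(\mathcal B_{i,s+1})}.$$

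As in Proposition 3, we obtain $\sup_{j,s}2^{-|j|-s}\|W\|_{L^2(\mathcal B_{j,s})}\le K\delta(a,b)$. Together with (17), this shows that the array determines the solution, and it proves (8).

Put $\Phi(U)_j=\frac12+\frac12f(S^ja)$, with $f$ from Proposition 5. As in §6.1, $\delta(a,b)\le K\mu(D_0(\Phi(U),\Phi(U')))$. By (8), advancing time by one unit is Lipschitz for $\delta$. The map

$$F(X)_j=\inf_{U\in\mathcal A}\big\{\Phi(U(\cdot,\cdot+1))_j+K\mu(D_j(X,\Phi(U)))\big\},$$

taken component by component and truncated to $[0,1]$, therefore has both properties. ∎
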